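\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Conley Index Theory for Well-Posed Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

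\begin{abstract}
This paper constructs a cohomological Conley index for every well-posed hybrid system on a compact state space. The trapping guard condition is not assumed, and both the flow and the resets may be set-valued. We prove that three conditions are equivalent: the cohomology of an index pair depends only on the invariant set, the Wa\.zewski property holds, and the short-time solution funnels are acyclic. The last condition fails on a closed singular set, such as the grazing set of a smooth guard. Allowing solutions to pause on a closed set restores the index exactly when that set contains the singular set. The resulting index has connection matrices and a continuation theorem. We also prove that the funnels of frictionless mechanical systems with independent unilateral constraints are acyclic, when single contacts obey Newton's law and multiple contacts are only required not to create energy. These systems therefore have a Conley index without pauses, despite grazing, chattering, and nonuniqueness.
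\end{abstract}

\section{Introduction}

In a hybrid dynamical system, continuous motion is interrupted by resets. Such systems model impacts, switching controllers, walking robots, and spiking neurons \cite{diB,GST}. Their trajectories often depend discontinuously on the initial state. When a trajectory grazes a guard, some of its neighbors are reset and others are not. The well-posed hybrid inclusions of \cite{GST} deal with this by admitting both continuations, so that limits of solutions are solutions but uniqueness is lost.

Conley theory describes global dynamics through isolated invariant sets and their indices \cite{Conley}. The index is the (co)homology of an index pair. It is useful because it does not depend on the pair, vanishes for the empty set (the Wa\.zewski property), and survives perturbation. Connection matrices relate the index of a set to the indices of its Morse sets \cite{Fr,FM}.

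Conley's decomposition theorem holds for hybrid systems with a trapping guard \cite{KGK} and for all well-posed hybrid inclusions \cite{Goebel}. Kvalheim asked for a corresponding index theory \cite{Kv}. Rivas and Kalies gave one under the trapping guard condition \cite{RK}, which makes the suspension of the system a continuous semiflow, and computations followed in \cite{KRW}. That condition excludes grazing and set-valued data. The paper \cite{RK} gives a cautionary example without it, and leaves open the extension to broader classes, the treatment of discontinuous dynamics, and connection matrices. In other directions, Mrozek defined an index for multivalued flows whose solutions can be parametrized over the phase space by a map with acyclic fibers \cite{Mrozek}. It applies to Filippov systems \cite{CLR}. Isolating blocks for multivalued semiflows are constructed in \cite{MV}. For piecewise continuous maps there is an index based on symbolic coding \cite{WF}, but it may depend on the isolating neighborhood and has no continuation property.

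This paper determines exactly when index pairs define a Conley index, and constructs an index in the remaining cases. Call a point \emph{regular} if the set of short solutions from each nearby point is acyclic, and \emph{singular} otherwise. For a closed set $Z$, the \emph{paused system} allows solutions to wait at points of $Z$. It has the same paths and exit sets as the original system, but the points of $Z$ count as equilibria. Our main result (Theorem~\ref{thm:main}) says that the following are equivalent: the index of the paused system is well defined, it has the Wa\.zewski property, and $Z$ contains every singular point. Taking $Z=\emptyset$ shows that acyclicity, known to be sufficient since \cite{Mrozek}, is also necessary. Taking $Z$ to be the singular set gives a canonical index for every well-posed hybrid system, with continuation (Theorem~\ref{thm:cont}) and connection matrices (Theorem~\ref{thm:cm}). Some change in the notion of invariant set is unavoidable: no extension of the classical index to the unmodified systems is invariant under continuation (Section~\ref{sec:graze}).

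For mechanical systems with impacts, a better state space removes the singular set altogether. We prove that the set of motions from a given state is acyclic, for any number of independent frictionless constraints (Theorem~\ref{thm:aronszajn}). Here Newton's law is imposed at single contacts, and every outcome that does not increase the energy is allowed at multiple contacts. This is the analogue for impact dynamics of Aronszajn's theorem \cite{Ar}. It yields an index with no added equilibria, which is invariant under continuation of the forces and restitution coefficients (Theorem~\ref{thm:mech}).

Several of the tools have earlier sources. Our axioms for solutions are of the kind introduced by V.~V.~Filippov \cite{Fil85}. Acyclicity in that setting is studied in \cite{Fil97,KF}, and contracting a funnel by splicing solutions is a standard device \cite{Gor}. The construction of index pairs follows \cite{Conley,Mrozek}, and the shift on a space of solutions goes back to Sell \cite{Sell}. Kvalheim stops the flow on the whole guard to obtain a Poincar\'e--Hopf formula \cite{Kv}, and a saddle accounts for a discontinuity in the geometric Lorenz flow \cite{GW}. The penalty approximation of impacts is due to Schatzman \cite{Sch}.

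\subsection*{Organization}
Section~\ref{sec:prelim} introduces solution systems, index pairs, and hybrid systems. Section~\ref{sec:sing} defines the singular set and the paused system. Section~\ref{sec:index} proves the main theorem and the properties of the index. Section~\ref{sec:mech} treats mechanical systems. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology}
We write $H^*$ for \v Cech cohomology with coefficients in a fixed field $\F$. For a compact pair,
\[
H^*(N,L)\cong H_c^*(N\setminus L)\cong\widetilde H^*(N/L),
\]
where $N/\emptyset$ has a disjoint base point. A compact space is \emph{acyclic} if it has the cohomology of a point. In particular, it is nonempty. We use the following facts \cite{Bredon,Spanier}, in which all spaces are Hausdorff and all maps are continuous.
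\begin{enumerate}[(C1)]
\item A map of compact spaces with acyclic fibers induces an isomorphism (Vietoris--Begle).
\item Cohomology takes inverse limits of compact spaces to direct limits. Thus an inverse limit, or a decreasing intersection, of acyclic spaces is acyclic.
\item A nonempty compact subset of a metric space is acyclic if it is contractible in each of its neighborhoods.
\item If every fiber of a map $U\to V$ of locally compact spaces has $H_c^*=0$, then $H_c^*(U)=0$.
\end{enumerate}

\subsection{Solution Systems and Index Pairs}
Let $Y$ be a locally compact metric space. A \emph{path} of duration $T\geq0$ is a continuous map $\gamma:[0,T]\to Y$. Paths converge if their durations converge and their extensions by the final value converge uniformly.

\begin{defn}
A \emph{solution system} on $Y$ is a set $\cS$ of paths, called \emph{solutions}, such that:
\begin{enumerate}[(S1)]
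\item $\cS$ contains the paths of duration zero and is closed under subpaths and concatenation;
\item for every compact $K\subseteq Y$ and $T\geq0$, the solutions in $K$ of duration at most $T$ form a compact set.
\end{enumerate}
\end{defn}

Neither existence nor uniqueness is required. A map on an unbounded interval is a solution if its compact pieces are, and it is \emph{full} if the interval is $\R$. A \emph{rest point} is a point at which the constant map is a full solution. The rest points form a closed set. We use two consequences of (S2) throughout.
\begin{enumerate}[(E1)]
\item Solutions in a compact set whose durations tend to infinity subconverge to a solution on $[0,\infty)$, $(-\infty,0]$, or $\R$, when time is measured from their beginning, end, or midpoint.
\item If $K$ is compact and $O\supseteq K$ is open, then all sufficiently short solutions from $K$ stay in $O$.
\end{enumerate}
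The first follows from a diagonal argument. For the second, we may assume that $\cl O$ is compact. Counterexamples stopped at their first exit from $O$ would subconverge to a path of duration zero in $K\cap\partial O$.

\begin{defn}
For compact $K$, let $\Inv(K)=\Inv(K,\cS)$ be the union of the full solutions in $K$. If $\Inv(K)\subseteq\Int K$, then $K$ is an \emph{isolating neighborhood} and $\Inv(K)$ is an \emph{isolated invariant set}. A pair of compact sets $L\subseteq N$ is an \emph{exit pair} if:
\begin{enumerate}[(P1)]
\item $L$ is \emph{positively invariant in} $N$, that is, a solution in $N$ that starts in $L$ stays in $L$;
\item a solution that starts in $N$ and does not meet $L$ stays in $N$.
\end{enumerate}
An exit pair is an \emph{index pair} for $S$ if $S=\Inv(\cl(N\setminus L))\subseteq\Int(N\setminus L)$.
\end{defn}

\begin{lem}\label{lem:pairs}
Let $K$ be compact and let $O$ be open, with $S=\Inv(K)\subseteq O\subseteq K$. There is an index pair $(A,B)$ for $S$ such that $A\setminus B\subseteq O$ and both $A$ and $B$ are positively invariant subsets of $K$.
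\end{lem}
\begin{proof}
Let $W^+$ and $W^-$ be the sets of values at time $0$ of the solutions in $K$ on $[0,\infty)$ and on $(-\infty,0]$. They are compact, and $W^+\cap W^-=S$. For compact $Q\subseteq K$, let $P(Q)$ be the set of endpoints of solutions in $K$ that start in $Q$.

Suppose that compact sets $Q_n$ decrease to $Q$ and that $x_n\in P(Q_n)$ converge to $x$. By (S2) and (E1), either $x\in P(Q)$, or $x\in W^-$ and $Q$ meets $W^+$. Hence $P(Q)$ is compact if $Q\supseteq W^-$ or $Q\cap W^+=\emptyset$. Moreover, if the $Q_n$ are neighborhoods of $W^-$ in $K$ that decrease to $W^-$, then $\bigcap P(Q_n)=W^-$.

Since $W^-$ misses the compact set $W^+\setminus O$, so does $A=P(Q_n)$ for some $n$. Then $B=P(A\setminus O)$ is compact and misses $W^+$, so $S\subseteq\Int(A\setminus B)$. Both sets are positively invariant in $K$. A solution from $A$ that is ever outside $O$ lies in $A\setminus O\subseteq B$ at the first such time. This gives (P2).
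\end{proof}

\subsection{Hybrid Dynamical Systems}

\begin{defn}
A \emph{well-posed hybrid system} $\cH=(X,\cF,R,s,r)$ consists of a compact metric space $X$, a solution system $\cF$ on $X$ of \emph{flow arcs}, a compact metric space $R$ of \emph{jumps}, and continuous maps $s,r:R\to X$ giving the source and target of a jump. Its \emph{guard} is $D=s(R)$, and its \emph{suspension} is the compact metrizable space
\[
\Sigma X=\frac{X\sqcup(R\times[0,1])}{(j,0)\sim s(j),\ (j,1)\sim r(j)}.
\]
Let $\cS_\cH$ consist of the finite concatenations of flow arcs and of segments of the intervals $\{j\}\times[0,1]$, traversed forward at unit speed.
\end{defn}

A member of $\cS_\cH$ of duration $T$ consists of at most $T+2$ segments and the flow arcs adjacent to them. Taking limits piece by piece shows that $\cS_\cH$ is a solution system. Under the trapping guard condition, it is the set of orbit segments of the suspension semiflow of \cite{KGK,RK}.

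\begin{ex}
A \emph{hybrid inclusion} $(C,F,D,G)$ on a compact set $X\subseteq\R^n$ is
\[
\dot x\in F(x)\quad(x\in C),\qquad x^+\in G(x)\quad(x\in D).
\]
Here $F:C\rightrightarrows\R^n$ and $G:D\rightrightarrows X$ have compact graphs and nonempty values, $C,D\subseteq X$, and the values of $F$ are convex. These are the basic conditions of \cite{GST}. The flow arcs of positive duration are the absolutely continuous solutions in $C$, and $R$ is the graph of $G$.
\end{ex}

\section{The Singular Set}\label{sec:sing}

In this section we define the singular set of a solution system $\cS$ on $Y$, show that pausing removes it, and locate it for hybrid systems.

\subsection{Regular Points}

\begin{defn}
The \emph{funnel} $\Gamma_t(x)$ is the space of solutions of duration $t$ that start at $x$. A point $y$ is \emph{regular} if there are a neighborhood $V$ of $y$ and $\tau>0$ such that $\Gamma_t(x)$ is compact and acyclic for all $x\in V$ and $t\leq\tau$. The remaining points form the closed set $\Sing(\cS)$. The system is \emph{regular} if $\Sing(\cS)=\emptyset$.
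\end{defn}

By (E2), regularity of $y$ depends only on the solutions in a neighborhood of $y$.

\begin{lem}\label{lem:long}
If $\cS$ is regular and the solutions from $x$ of duration at most $T$ stay in a compact set $K$, then $\Gamma_T(x)$ is acyclic.
\end{lem}
\begin{proof}
One $\tau$ works for all points of $K$. For $u\leq\tau$ and $t+u\leq T$, the restriction $\Gamma_{t+u}(x)\to\Gamma_t(x)$ has the acyclic fiber $\Gamma_u(\gamma(t))$ over $\gamma$. Apply (C1) finitely many times.
\end{proof}

\begin{lem}\label{lem:select}
Let $V$ be a compact neighborhood of $y$. Let $(\beta_\xi)_{\xi\in P}$ be a continuous family of solutions of duration $\tau>0$ that start in $V$, with $P$ compact. If the map $p:P\to V$, $p(\xi)=\beta_\xi(0)$, has acyclic fibers, then $y$ is regular.
\end{lem}
\begin{proof}
By (E2), for all $x$ near $y$ and all small $t\leq\tau$, the funnel $\Gamma=\Gamma_t(x)$ is compact and its members stay in $V$. It is nonempty. Let
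\[
E=\{(\gamma,u,\xi)\in\Gamma\times[0,t]\times P\mid p(\xi)=\gamma(u)\},
\]
and let $E_u$ be the part with a given $u$. The projections $E\to\Gamma\times[0,t]$ and $E_u\to\Gamma$ induce isomorphisms by (C1). Hence so do the inclusions $E_u\subseteq E$.

Define $h:E\to\Gamma$ by following $\gamma$ until time $u$ and then following $\beta_\xi$. On $E_t$ this is the projection, so $h$ induces an isomorphism, and therefore so does $h|_{E_0}$. But $h|_{E_0}$ factors through the acyclic space $p^{-1}(x)$.
\end{proof}

\subsection{Construction of the Paused System}

\begin{defn}
Let $Z\subseteq Y$ be closed. The \emph{paused system} $\cS^Z$ consists of the paths $\gamma\circ\theta$, where $\gamma\in\cS$ has duration $T'$ and $\theta:[0,T]\to[0,T']$ is a nondecreasing $1$-Lipschitz surjection that has slope one on every interval on which $\gamma\circ\theta$ avoids $Z$.
\end{defn}

Note that $\cS^\emptyset=\cS\subseteq\cS^Z$, and that $\cS$ and $\cS^Z$ have the same exit pairs.

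\begin{lem}\label{lem:paused}
The set $\cS^Z$ is a solution system. If closed sets $Z_n$ decrease to $Z$, then $\bigcap\cS^{Z_n}=\cS^Z$. For compact $K$, the set $\Inv(K,\cS^Z)$ is the union of the solutions of $\cS$ in $K$ that, in each direction of time, either continue forever or end at a point of $Z$.
\end{lem}
\begin{proof}
Axiom (S1) is clear. Let $\gamma_n\circ\theta_n\in\cS^{Z_n}$ lie in a compact set and have bounded durations. By (S2) and the Arzel\`a--Ascoli theorem, we may assume that $\gamma_n\to\gamma\in\cS$ and $\theta_n\to\theta$. If $\gamma\circ\theta$ avoids $Z$ on a compact interval, then $\gamma_n\circ\theta_n$ avoids $Z_n$ there for large $n$, so $\theta$ has slope one there. This proves the second claim and, with $Z_n=Z$, axiom (S2).

A solution of $\cS^Z$ in $K$ on $[0,\infty)$ has the form $\gamma\circ\theta$. If $\theta$ is unbounded, then $\gamma$ continues forever. If $\sup\theta=T'<\infty$, then $\gamma$ extends to $[0,T']$ by (S2), and $\gamma(T')\in Z$ since $\theta$ does not eventually have slope one. Negative time is the same. The converse follows by waiting at the endpoints.
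\end{proof}

\begin{prop}\label{prop:pause}
The system $\cS^Z$ is regular if and only if $Z\supseteq\Sing(\cS)$.
\end{prop}
\begin{proof}
The two systems have the same solutions in $Y\setminus Z$, so the condition is necessary. Conversely, let $Z_n$ be the closed $1/n$-neighborhood of $Z\supseteq\Sing(\cS)$. Then $\cS^{Z_n}$ is regular by Lemma~\ref{lem:select}. Indeed, near a point of $Z$ we use the constant paths, and near any other point we use all solutions of $\cS$ of a fixed small duration.

Given $y$, choose compact neighborhoods $V\subseteq\Int K$ of $y$ and $\tau>0$ such that the solutions of $\cS$ from $V$ of duration at most $\tau$ stay in $K$. The same then holds for every $\cS^{Z_n}$. By Lemma~\ref{lem:long}, the funnels $\Gamma_t(x)$ of $\cS^{Z_n}$ are acyclic for $x\in V$ and $t\leq\tau$. They decrease to the funnels of $\cS^Z$, which are acyclic by (C2).
\end{proof}

\begin{cor}\label{cor:rest}
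If every point that is not a rest point is regular, then $\cS$ is regular.
\end{cor}
\begin{proof}
Let $Z$ be the set of rest points. By Proposition~\ref{prop:pause}, it suffices to show that $\cS^Z=\cS$. Divide the domain of $\gamma\circ\theta\in\cS^Z$ into intervals of length at most $\delta$. A piece that avoids $Z$ belongs to $\cS$. Replace every other piece by the path that traverses the same part of $\gamma$ at its original speed and spends the remaining time at one of its points in $Z$. The result is in $\cS$ and has the form $\gamma\circ\theta_\delta$ with $|\theta_\delta-\theta|\leq\delta$. Let $\delta\to0$ and use (S2).
\end{proof}

\subsection{Singular Points of Hybrid Systems}
Write $\Sing(\cH)=\Sing(\cS_\cH)$. This set is empty under the trapping guard condition, since then every funnel is a point.

\begin{prop}\label{prop:hsing}
For every well-posed hybrid system, $\Sing(\cH)\subseteq X$. Moreover:
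\begin{enumerate}[(i)]
\item For a hybrid inclusion with $X=C\cup D$ and acyclic values $G(x)$, we have $\Sing(\cH)\subseteq\partial C\cup\partial D$, with boundaries taken in $\R^n$.
\item Suppose that $s$ is injective, that a flow arc is determined by its initial point and duration, and that no flow arc of positive duration lies in $D$. Then $\Sing(\cH)$ is the closure of the set of points of $X$ at which flowing and jumping are both possible or both impossible.
\end{enumerate}
\end{prop}
\begin{proof}
A funnel of a point of $R\times(0,1)$ is a point or a copy of a shorter funnel of the target of the jump. Thus these points are regular, and regularity at a point of $X$ can be tested on the funnels of nearby points of $X$.

For $x\in X$ and $0<t<1$, let $\Phi_t(x)$ be the space of flow arcs from $x$ that have duration $t$, or are shorter and end in $D$. Taking the initial flow arc is a continuous map $\Gamma_t(x)\to\Phi_t(x)$ whose fibers are points or nonempty fibers of $s$. In both (i) and (ii), it induces an isomorphism by (C1).

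For (i), let $t$ be small. Near a point of $\Int D$, the space $\Phi_t(x)$ contracts by truncating arcs. Near a point of $\Int C\setminus D$, it is the solution set of an upper semicontinuous differential inclusion with compact convex values and no state constraint. Such a set is acyclic \cite{Gor}.

For (ii), duration identifies $\Phi_t(x)$ with a closed subset of $[0,t]$. If neither option is possible at $x$, this set is empty. If both are possible, then for small $t$ it contains $0$ and $t$ but not all of $[0,t]$, so it is disconnected. Finally, suppose that exactly one option is possible at each point of an open set. A maximal flow arc of duration at most $t$ in that set meets $D$ at most at its endpoint, and it ends in $D$ if it is shorter than $t$. Hence $\Phi_t(x)$ is a point for small $t$, locally uniformly in $x$.
\end{proof}

For instance, let $X=C=\{h\geq0\}$ and $D=\{h=0,\ dh(f)\leq0\}$, with a single-valued reset and a smooth vector field $f$ whose tangencies with $\{h=0\}$ have finite order. Then $\Sing(\cH)$ is the closure of the set of grazing points.

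\section{The Conley Index}\label{sec:index}

\subsection{Characterization of the Wa\.zewski Property}
A solution system has the \emph{Wa\.zewski property} if $H^*(N,L)=0$ for every index pair $(N,L)$ for the empty set. The main theorem rests on three lemmas. The first two are in the spirit of \cite{Mrozek}, and the third is the converse.

\begin{lem}\label{lem:vanish}
Let $(N,L)$ be an exit pair of a regular system. If the solutions in $N\setminus L$ have bounded duration, then $H^*(N,L)=0$. In particular, a regular system has the Wa\.zewski property.
\end{lem}
\begin{proof}
For small $\tau>0$, the space $P$ of solutions of duration $\tau$ from $N$ is compact, and evaluation at $0$ has acyclic fibers over $N$. Let $\bar P$ be the pointed space obtained by collapsing the solutions that start in $L$. For $u\in[0,\tau]$, define $g_u:\bar P\to N/L$ by $g_u(\gamma)=\gamma(u)$ if $\gamma([0,u])\subseteq N\setminus L$, and $g_u(\gamma)=*$ otherwise.

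This is a homotopy. Indeed, let $(\gamma_n,u_n)\to(\gamma,u)$. If $\gamma([0,u])\subseteq N\setminus L$, then $\gamma_n([0,u_n])$ misses $L$ for large $n$ and lies in $N$ by (P2). Otherwise, if $\gamma_n([0,u_n])\subseteq N\setminus L$ along a subsequence, then $\gamma([0,u])$ lies in $N$ and meets $L$. So $\gamma(u)\in L$ by (P1), and $\gamma_n(u_n)\to*$ in $N/L$.

Let $E_k=\{(\xi_1,\dots,\xi_k)\in\bar P^k\mid g_\tau(\xi_i)=g_0(\xi_{i+1})\text{ for }i<k\}$. The fibers of $g_0$ are acyclic, and so are those of the projections $E_k\to E_{k-1}$. Hence $\xi\mapsto g_0(\xi_1)$ induces an isomorphism $H^*(N/L)\to H^*(E_k)$. As maps on $E_k$,
\[
g_0(\xi_1)\simeq g_\tau(\xi_1)=g_0(\xi_2)\simeq\dots\simeq g_\tau(\xi_k),
\]
and the last map is constant once $k\tau$ exceeds the bound on the durations. Thus $N/L$ is acyclic. The last claim follows from (E1).
\end{proof}

\begin{lem}\label{lem:indep}
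If the Wa\.zewski property holds, then any two index pairs $(N_1,L_1)$ and $(N_2,L_2)$ for the same set $S$ have isomorphic cohomology.
\end{lem}
\begin{proof}
Put $U_i=N_i\setminus L_i$, $N_0=N_1\cap N_2$, and $L_0=N_0\cap(L_1\cup L_2)$. A solution from $N_0$ stays in $N_0$ up to and including its first visit to $L_1\cup L_2$. It follows that $(N_0,L_0)$ is an index pair for $S$, with $N_0\setminus L_0=U_1\cap U_2$.

Apply Lemma~\ref{lem:pairs} with $K=\cl U_1$ and $O=\Int(U_1\cap U_2)$ to obtain $(A,B)$. Let $(N,L)$ be either $(N_0,L_0)$ or $(N_1,L_1)$, and put
\[
A'=(A\cap N)\cup L,\qquad B'=(B\cap N)\cup L.
\]
These sets are positively invariant in $N$, because a solution in $N$ that ends outside $L$ lies in $N\setminus L\subseteq K$. Thus $(N,A')$ and $(B',L)$ are exit pairs. The closures of $N\setminus A'$ and $B'\setminus L$ lie in $K\setminus S$, so both are index pairs for the empty set and have zero cohomology. The exact sequences of triples give
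\[
H^*(N,L)\cong H^*(A',L)\cong H^*(A',B')\cong H_c^*(A\setminus B).
\]
Hence $H^*(N_1,L_1)\cong H^*(N_0,L_0)$. By symmetry, the same holds for $(N_2,L_2)$.
\end{proof}

\begin{lem}\label{lem:converse}
A solution system with the Wa\.zewski property is regular.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:rest}, it suffices to consider a point $y$ that is not a rest point.

\emph{Step 1: a local clock.} By (S2), some compact neighborhood $K$ of $y$ contains no solution of duration one. In particular, it contains no loop of positive duration. Write $x\preceq x'$ if a solution in $K$ leads from $x$ to $x'$. This is a closed partial order on $K$. By Nachbin's separation theorem \cite{Nachbin}, whenever $x'\not\preceq x$ there is a continuous order-preserving function $K\to[0,1]$ that is smaller at $x$ than at $x'$. By second countability, a sequence $v_k$ of such functions serves for all pairs. Then $v=\sum2^{-k}v_k$ is continuous and strictly increasing along the solutions in $K$.

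Since the order is closed, there are $c>v(y)$ and a compact neighborhood $V\subseteq\{v<c\}$ of $y$ such that
\[
Q=\{x'\in K\mid v(x')\leq c\text{ and }x\preceq x'\text{ for some }x\in V\}\subseteq\Int K.
\]
For $z\in Q$ and $v(z)\leq b\leq c$, put
\[
N(z,b)=\{z'\succeq z\mid v(z')\leq b\},\qquad L(z,b)=\{z'\succeq z\mid v(z')=b\}.
\]
This pair satisfies (P1) because $v$ increases strictly, and (P2) because $N(z,b)\subseteq\Int K$. It is an index pair for the empty set, so
\begin{equation}\label{eq:cone}
H_c^*\bigl(N(z,b)\setminus L(z,b)\bigr)=0.
\end{equation}
In particular, $L(z,b)\neq\emptyset$.

\emph{Step 2: sampling.} Fix $x\in V$, and let $\Pi(x)$ be the compact space of solutions in $K$ from $x$ to the level $v=c$. For $b\in[v(x),c]$, let $\gamma[b]$ be the unique point of $\gamma\in\Pi(x)$ at level $b$. This point, and the time at which it is reached, are continuous in $(\gamma,b)$. For a finite set $\mathbf b=\{b_0<\dots<b_n\}\subseteq[v(x),c]$ with $b_0=v(x)$, let
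\[
C_{\mathbf b}=\{(x_0,\dots,x_n)\mid x=x_0\preceq\dots\preceq x_n,\ v(x_i)=b_i\}.
\]
The sampling map $e_{\mathbf b}:\Pi(x)\to C_{\mathbf b}$, $\gamma\mapsto(\gamma[b_i])_i$, is onto by concatenation and because $L(x_n,c)\neq\emptyset$. By compactness, $\Pi(x)\to\varprojlim C_{\mathbf b}$ is onto.

A fiber of the latter map consists of solutions that pass through the same points. It contracts to any of its members $\gamma_0$: follow $\gamma$ up to level $b$, then follow $\gamma_0$, and lower $b$ from $c$ to $v(x)$. By (C1) and (C2), every class in $H^*(\Pi(x))$ lies in the image of some $e_{\mathbf b}^*$.

\emph{Step 3: removing the last sample.} Let $n\geq1$ and $\mathbf b'=\mathbf b\setminus\{b_n\}$. Define $C'\supseteq C_{\mathbf b}$ by relaxing $v(x_n)=b_n$ to $v(x_n)\leq b_n$. The projection $C'\setminus C_{\mathbf b}\to C_{\mathbf b'}$ has fibers $N(x_{n-1},b_n)\setminus L(x_{n-1},b_n)$. By \eqref{eq:cone} and (C4), every class on $C_{\mathbf b}$ extends to $C'$. The maps
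\[
\Pi(x)\to C',\qquad\gamma\mapsto(\gamma[b_0],\dots,\gamma[b_{n-1}],\gamma[b]),\qquad b_{n-1}\leq b\leq b_n,
\]
form a homotopy between $e_{\mathbf b}$ and a map that factors through $e_{\mathbf b'}$. Hence $\im e_{\mathbf b}^*\subseteq\im e_{\mathbf b'}^*$. Since $C_{\{b_0\}}$ is a point, induction shows that $\Pi(x)$ is acyclic.

The space $P=\bigcup_{x\in V}\Pi(x)$ is compact, and the durations of its members are bounded below by some $\tau>0$. Lemma~\ref{lem:select}, applied to their restrictions to $[0,\tau]$, shows that $y$ is regular.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cS$ be a solution system on $Y$, for example the suspension of any well-posed hybrid system. For a closed set $Z\subseteq Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Z\supseteq\Sing(\cS)$;
\item $\cS^Z$ is regular;
\item $\cS^Z$ has the Wa\.zewski property;
\item the cohomology of an index pair of $\cS^Z$ depends, up to isomorphism, only on its isolated invariant set.
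\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:pause} gives (i)$\Leftrightarrow$(ii). Lemmas~\ref{lem:vanish} and~\ref{lem:converse} give (ii)$\Leftrightarrow$(iii), and Lemma~\ref{lem:indep} gives (iii)$\Rightarrow$(iv). Finally, (iv) implies (iii) because $(\emptyset,\emptyset)$ is an index pair for the empty set.
\end{proof}

\begin{defn}
The \emph{Conley index} of an isolated invariant set $S$ of a regular system is $CH^*(S)=H^*(N,L)$, where $(N,L)$ is any index pair for $S$.
\end{defn}

For a hybrid system $\cH$, we apply this to $\cS_\cH^Z$, where $Z$ is closed and $\Sing(\cH)\subseteq Z\subseteq X$. The canonical choice is $Z=\Sing(\cH)$. Under the trapping guard condition, it gives the \v Cech version of the index of \cite{RK}. For the deterministic systems of Proposition~\ref{prop:hsing}(ii), the choice $Z=\emptyset$ works only if all funnels are points, that is, only if the suspension is a continuous semiflow.

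Isolation can be checked in $X$. As in \cite{RK}, for compact $K\subseteq X$ put
\[
\hK=K\cup\bigl(s^{-1}(K)\times[0,\tfrac12]\bigr)\cup\bigl(r^{-1}(K)\times[\tfrac12,1]\bigr)\subseteq\Sigma X,
\qquad S_Z(K,\cH)=\Inv(\hK,\cS_\cH^Z).
\]
By Lemma~\ref{lem:paused}, $S_Z(K,\cH)$ is the suspension of the hybrid trajectories in $K$ that, in each direction of time, are complete or end in $Z$. We call $K$ \emph{$Z$-isolating} if $S_Z(K,\cH)\cap X\subseteq\Int_XK$. In that case $\hK$ is an isolating neighborhood. Indeed, with $K'=X\setminus\Int_XK$, the complement of $\hK$ lies in the compact set $\widehat{K'}$, which misses $S_Z(K,\cH)$.

\subsection{Continuation and Robustness}
In the next theorem the singular set may move, appear, or disappear as the parameter changes.

\begin{thm}\label{thm:cont}
Let $\cH_\lambda=(C_\lambda,F_\lambda,D,G_\lambda)$, $\lambda\in[0,1]$, be hybrid inclusions on $X$ with acyclic values $G_\lambda(x)$, and let $\Sing(\cH_\lambda)\subseteq Z_\lambda\subseteq X$. Assume that $(x,\lambda)\mapsto F_\lambda(x)$, $(x,\lambda)\mapsto G_\lambda(x)$, and $\lambda\mapsto Z_\lambda$ have compact graphs. For compact $K\subseteq X$, the set of $\lambda$ for which $K$ is $Z_\lambda$-isolating is open, and $CH^*(S_{Z_\lambda}(K,\cH_\lambda))$ is locally constant on it.
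\end{thm}
\begin{proof}
Let $K$ be $Z_{\lambda_0}$-isolating, and let $I$ be a compact interval that is a neighborhood of $\lambda_0$ in $[0,1]$. Define a hybrid system $\cH_I$ as follows. Its flow map $F_I(x)$ is the convex hull of the sets $F_\lambda(x)$ with $\lambda\in I$ and $x\in C_\lambda$. Its space of jumps is
\[
R_I=\{(x,y,\lambda)\mid\lambda\in I,\ x\in D,\ y\in G_\lambda(x)\}.
\]
Put $Z_I=\bigcup_{\lambda\in I}Z_\lambda$. As $I$ shrinks, these data decrease to those at $\lambda_0$. As in Lemma~\ref{lem:paused}, limits of the corresponding paused solutions are paused solutions at $\lambda_0$. Thus, for small $I$, the set $K$ is $Z_I$-isolating for $\cH_I$, and hence $Z_\lambda$-isolating for $\cH_\lambda$ for each $\lambda\in I$.

Let $(A,B)$ be an index pair in $\hK$ for $S_{Z_I}(K,\cH_I)$, given by Lemma~\ref{lem:pairs}, and put $U=A\setminus B$. Fix $\lambda\in I$. The suspension $\Sigma_\lambda$ of $\cH_\lambda$ is a closed subspace of that of $\cH_I$, and the trace of $(A,B)$ on it is an index pair for $S_{Z_\lambda}(K,\cH_\lambda)$. It remains to prove that $H_c^*(U\setminus\Sigma_\lambda)=0$, for then all these indices equal $H_c^*(U)$.

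Let $R'=R_I\setminus R_{\{\lambda\}}$, and let $U'$ be the preimage of $U$ in $R'\times[0,1)$. For $j\in R'$, let $A_j,B_j\subseteq[0,1]$ be the preimages of $A,B$ in the interval of $j$. Then $(A_j,B_j\cup(A_j\cap\{1\}))$ is an exit pair for translation on $\R$, and its cohomology vanishes by Lemma~\ref{lem:vanish}. By (C4), $H_c^*(U')=0$.

The closed subset $U'_0=U'\cap(R'\times\{0\})$ maps to $U\cap D$, with fiber $s^{-1}(x)\setminus R_{\{\lambda\}}$ over $x$. The space $s^{-1}(x)\cap R_{\{\lambda\}}\cong G_\lambda(x)$ is acyclic, and so is $s^{-1}(x)$, by (C1) applied to its projection to $I$. Hence $H_c^*(U'_0)=0$ by (C4). Since $U\setminus\Sigma_\lambda\cong U'\setminus U'_0$, the exact sequence for compact supports finishes the proof.
\end{proof}

\subsection{Morse Representations and Connection Matrices}
A \emph{Morse representation} of an isolated invariant set $S$ is a family of disjoint nonempty compact sets $M_p=\Inv(M_p)\subseteq S$, indexed by a finite poset, with the following property. Every full solution in $S$ either lies in one $M_p$, or has its $\alpha$-limit set in some $M_q$ and its $\omega$-limit set in some $M_p$ with $p<q$. Each $M_p$ is isolated by any sufficiently small compact neighborhood.

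\begin{thm}\label{thm:cm}
Let $(M_p)$ be a Morse representation of an isolated invariant set $S$ of a regular system. There is a linear map $\Delta$ of degree one on $\bigoplus_pCH^*(M_p)$ such that
\[
\Delta^2=0,\qquad\Delta\bigl(CH^*(M_p)\bigr)\subseteq\bigoplus_{q>p}CH^*(M_q),\qquad\ker\Delta/\im\Delta\cong CH^*(S).
\]
\end{thm}
\begin{proof}
For a continuous semiflow on a compact metric space, this is the existence theorem for connection matrices \cite{Fr,FM}. Those papers use singular homology. However, the index filtration of \cite{FM} is independent of that choice, and the algebraic construction of \cite{Fr} applies to any braid of complexes of vector spaces. For \v Cech cohomology one takes the compactly supported sections of a soft resolution of $\F$ over the differences of the filtration sets. We reduce the theorem to this case.

Let $(N,L)$ be an index pair for $S$. Define a solution system $\cS^+$ on $N/L$. It consists of the constant paths at $*$ and the images of solutions in $N$, where an image that ends at $*$ may be prolonged by waiting there. Axioms (S1) and (S2) follow from (P1) and the same axioms for the given system. By (P2) and (E2), the short funnels near a point of $N\setminus L$ are unchanged. Since $*$ is a rest point, $\cS^+$ is regular by Corollary~\ref{cor:rest}.

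Let $\Omega$ be the compact metrizable space of solutions of $\cS^+$ on $[0,\infty)$, with the compact-open topology. The shift is a continuous semiflow on $\Omega$, and its full orbits correspond to the full solutions of $\cS^+$. Evaluation at zero, $e:\Omega\to N/L$, has acyclic fibers by Lemma~\ref{lem:long} and (C2).

Let $M$ be $S$ or one of the $M_p$, and let $\widetilde M\subseteq\Omega$ consist of the forward halves of the full solutions in $M$. Choose an index pair $(A,B)$ for $M$ with $A\subseteq\Int(N\setminus L)$. Then $(e^{-1}A,e^{-1}B)$ is an index pair for $\widetilde M$, so $CH^*(\widetilde M)\cong CH^*(M)$ by (C1). A limit set of a shift orbit consists of forward halves of full solutions in the corresponding limit set of the underlying solution. Hence $(\widetilde M_p)$ is a Morse representation of $\widetilde S$, and the theorem for semiflows applies.
\end{proof}

The index also detects invariant sets of the original system. The finiteness hypothesis below is natural for planar systems, whose grazing points are typically isolated.

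\begin{cor}
Let $Z\supseteq\Sing(\cS)$ be closed, and let $S$ be an isolated invariant set of $\cS^Z$ with $S\cap Z$ finite. Either $S$ contains a full solution of $\cS$, or each $z\in S\cap Z$ is isolated and
\[
\dim CH^k(S)\leq\sum_{z\in S\cap Z}\dim CH^k(\{z\})\qquad\text{for all }k.
\]
\end{cor}
\begin{proof}
If $S$ contains no full solution of $\cS$, then the solutions of $\cS$ in $S$ have bounded duration and none is a loop. By Lemma~\ref{lem:paused}, the points of $S\cap Z$, ordered by reachability, form a Morse representation. Apply Theorem~\ref{thm:cm}.
\end{proof}

\section{Mechanical Systems with Impacts}\label{sec:mech}

At a grazing impact the velocity does not jump, so the branching in the suspension is an artifact of assigning unit time to each reset. In this section we work with positions as functions of physical time and show that no singular points remain.

\subsection{Motions}
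Let $Q$ be a smooth Riemannian manifold whose metric is the mass matrix. Let $Q_+=\{h_1,\dots,h_m\geq0\}$ be compact, where the $h_i$ are smooth and, at each point of $Q_+$, the differentials of those that vanish are linearly independent. The force $f(t,q,v)\in T_qQ$ is continuous and locally Lipschitz in $(q,v)$. The restitution coefficients $c_i(t,q)\in[0,1]$ are continuous. Along a curve $q$ we write $w_i=dh_i(\dot q)$, and superscripts $\pm$ denote one-sided limits.

\begin{defn}
A Lipschitz curve $q:[a,b]\to Q_+$ whose velocity has bounded variation is \emph{dissipative} if, on $(a,b)$:
\begin{enumerate}[(M1)]
\item its covariant acceleration is the measure $f\,dt+\sum_i\nabla h_i\,\mu_i$, where $\mu_i\geq0$ is supported in $\{t\mid h_i(q(t))=0\}$;
\item $|\dot q^+|\leq|\dot q^-|$.
\end{enumerate}
For $\eps\geq0$, a dissipative curve is an \emph{$\eps$-motion} if, on $(a,b)$:
\begin{enumerate}[(M1)]\setcounter{enumi}{2}
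\item $w_i^+=-c_iw_i^-$ whenever $h_i=0$, $w_i^-<-\eps$, and $h_j>\eps$ for all $j\neq i$.
\end{enumerate}
A \emph{motion} is a $0$-motion. Such a curve \emph{starts from} $(q_0,v_0)$ if $q(a)=q_0$ and its defining conditions hold on $[a,b)$ with $\dot q^-(a)=v_0$.
\end{defn}

A motion may graze, slide along the boundary, and continue past an accumulation of impacts. Even with one constraint and a smooth force, it need not be determined by its initial state \cite{Ballard}.

At a single instant, (M1) and (M2) say that $\dot q^+\in J(q,\dot q^-)$, where
\[
J(q,v)=\Bigl\{v'=v+\sum_{h_i(q)=0}a_i\nabla h_i(q)\ \Bigm|\ a_i\geq0,\ |v'|\leq|v|\Bigr\}.
\]
This set is compact and convex, contains $v$, and satisfies $J(q,v')\subseteq J(q,v)$ for $v'\in J(q,v)$.

We use charts in which the constraints that can vanish are the first $k$ coordinates. There, (M1) is an equation for the momentum $p$,
\begin{equation}\label{eq:momentum}
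dp=g(t,q,\dot q)\,dt+\sum_{i\leq k}\mathbf e_i\,\mu_i,
\end{equation}
with $g$ continuous and $\mathbf e_i$ the coordinate covectors. Below, $C$ denotes constants that depend only on the data and on bounds for the time and the speed.

The product rule for functions of bounded variation gives
\[
d|\dot q|^2=2\langle f,\dot q\rangle\,dt+\sum_i(w_i^++w_i^-)\mu_i.
\]
If $\dot q$ is continuous at an interior time at which $h_i=0$, then $w_i=0$. At a jump the sum is nonpositive by (M2). Therefore
\begin{equation}\label{eq:energy}
|\dot q|^2-Ct\quad\text{is nonincreasing.}
\end{equation}
In particular, a bound on the initial speed gives a bound on the speed for a uniform short time.

On an interval where only $h_i$ can vanish, we have $dw_i=O(1)\,dt+|\nabla h_i|^2\mu_i$, and (M2) reads $|w_i^+|\leq|w_i^-|$. The same argument shows that $w_i^2-Ct$ is nonincreasing. Hence, on such an interval,
\begin{equation}\label{eq:normal}
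\begin{gathered}
w_i+Ct\quad\text{is nondecreasing},\\
|w_i^\pm(t+u)-w_i^+(t)|\leq C\sqrt u\quad\text{if }w_i^+(t)\geq0\text{ and }0<u\leq1.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:closure}
Let $q^n$ be dissipative curves on $[a,b]$ with uniformly bounded speeds, for forces and restitution coefficients that converge locally uniformly. A subsequence converges uniformly, with velocities converging almost everywhere, to a curve $q$ that is dissipative for the limit data. Moreover:
\begin{enumerate}[(i)]
\item If the $q^n$ start from convergent states, then $q$ starts from the limit state. In that case, for $t_n\to t$, every limit point of $\dot q^{n\pm}(t_n)$ lies in $J(q(t),\dot q^-(t))$.
\item If the $q^n$ are $\eps$-motions, then so is $q$, with the same statement for initial states.
\end{enumerate}
\end{lem}
\begin{proof}
By the Arzel\`a--Ascoli theorem, we may assume uniform convergence and work in a chart. By \eqref{eq:momentum}, the components of $p^n-\int g^n\,dt$ are bounded and monotone. Helly's theorem gives a subsequence along which the velocities converge almost everywhere and the $\mu_i^n$ converge weakly. The limit satisfies (M1), and it satisfies (M2) because \eqref{eq:energy} passes to the limit. An initial state is included by treating it as the value at $a^-$.

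Given $t_n\to t$, we can choose $s_n\leq t_n$ with $s_n\to t$ and $\dot q^{n-}(s_n)\to\dot q^-(t)$. If $t=a$, take $s_n=a$. Otherwise let $s_n\uparrow t$ slowly through times at which the velocities converge. For large $n$, only constraints that vanish at $q(t)$ can vanish during $[s_n,t_n]$. Applying \eqref{eq:momentum} and \eqref{eq:energy} on this interval proves (i).

For (ii), suppose that the hypotheses of (M3) hold for $q$ at time $t$, and choose $s_n$ as above. The acceleration of $q^n$ is bounded until its first contact time $t'_n\geq s_n$. Since $h_i(q^n(s_n))\to0$ and $w_i^-(t)<0$, this contact occurs, $t'_n\to t$, and $\dot q^{n-}(t'_n)\to\dot q^-(t)$. The inequalities in (M3) are strict, so (M3) applies to $q^n$ at $t'_n$, and $w_i^{n+}(t'_n)\to-c_iw_i^-(t)$. The second line of \eqref{eq:normal} now yields $w_i^+(t)=-c_iw_i^-(t)$.
\end{proof}

\subsection{Acyclicity of the Set of Motions}
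In this subsection $q_0\in Q_+$, and $A\subseteq T_{q_0}Q$ is either a single vector $v_*$ or a closed ball centered at $v_*=0$.

\begin{lem}\label{lem:diss}
Given a bounded range of times and $\rho>0$, there is $\tau>0$ with the following property. If $b-a\leq\tau$ and $|v|\leq\rho$ on $A$, then the set $\Gamma$ of dissipative curves on $[a,b]$ that start from $\{q_0\}\times A$ is compact and acyclic.
\end{lem}
\begin{proof}
Put $(h)_-=\max\{-h,0\}$ and consider the penalized equation
\begin{equation}\label{eq:penalty}
\nabla_{\dot q}\dot q=f+n\sum_i(h_i)_-\nabla h_i.
\end{equation}
Its solutions are unique and depend continuously on the initial time and state. With $\pi^n=n\sum_i(h_i)_-^2$, they satisfy $\frac{d}{dt}(|\dot q|^2+\pi^n)=2\langle f,\dot q\rangle$. Thus we may choose $\tau$, independently of $n$, so that all curves in this proof have uniformly bounded speed and stay in one chart in $\R^d$.

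Consider solutions of \eqref{eq:penalty} with $n\to\infty$, whose initial times and states converge and whose initial positions lie in $Q_+$. They satisfy \eqref{eq:momentum} with $\mu_i^n=n(h_i)_-\,dt$, so these measures have bounded mass. Since $\pi^n$ is bounded, $(h_i)_-=O(n^{-1/2})$ and $\int\pi^n\,dt=O(n^{-1/2})$. The function $|\dot q|^2+\pi^n-Ct$ is nonincreasing, and $\pi^n$ vanishes initially. The first paragraph of the proof of Lemma~\ref{lem:closure} therefore applies, and a subsequence converges to a dissipative curve that starts from the limit state. In particular, $\Gamma\neq\emptyset$. It is compact by Lemma~\ref{lem:closure}.

Extend each $q\in\Gamma$ to $t<a$ by $q_0+(t-a)v_*$. For $u\in[a,b]$, let $H_n(u,q)$ agree with $q$ on $[a,u]$ and then solve \eqref{eq:penalty} from the position $q(u)$ with the averaged velocity
\[
\bar v_n(u,q)=n\bigl(q(u)-q(u-1/n)\bigr).
\]
Then $H_n:[a,b]\times\Gamma\to C([a,b],\R^d)$ is a homotopy from a constant map to the inclusion. By (C3), it suffices to show that every sequence $H_n(u_n,q^n)$, with $n\to\infty$, has a limit point in $\Gamma$.

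We may assume that $u_n\to u$, that $q^n\to q\in\Gamma$ with convergent initial states, and that $\bar v_n(u_n,q^n)\to\bar v$. If $u=b$, the limit is $q$. Otherwise, the penalized parts subconverge to a dissipative curve from $(q(u),\bar v)$. Suppose that $u>a$ or $A=\{v_*\}$. Then $\bar v\in J(q(u),\dot q^-(u))$ by Lemma~\ref{lem:closure}(i) and convexity. Since $J(q(u),\bar v)\subseteq J(q(u),\dot q^-(u))$, the limit of the penalized parts also starts from $(q(u),\dot q^-(u))$, and the concatenation lies in $\Gamma$. If $u=a$ and $A$ is a ball, then Lemma~\ref{lem:closure}(i) gives $\bar v\in A$, with the same conclusion.
\end{proof}

\begin{thm}\label{thm:aronszajn}
Suppose that the dissipative curves from $\{q_0\}\times A$ on intervals $[a,t]\subseteq[a,b]$ have uniformly bounded speed, as is the case when $b-a$ is small. Then the set of motions on $[a,b]$ that start from $\{q_0\}\times A$ is compact and acyclic in the uniform topology.
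\end{thm}
\begin{proof}
The sets of $\eps$-motions are compact by Lemma~\ref{lem:closure}, and they decrease to the set of motions as $\eps\to0$. By (C2), it suffices to treat a fixed $\eps>0$.

We claim that, given a bound on the initial speed, there is $\tau>0$ such that the $\eps$-motions of any given duration at most $\tau$ from any single state form an acyclic set. Take $\tau$ as in Lemma~\ref{lem:diss}, so small that $C\tau<\eps/4$ and each $h_j$ changes by less than $\eps/2$ in time $\tau$. There are three cases.

First, suppose that the number of constraints that are initially at most $\eps/2$ is zero or at least two. Then (M3) never applies, and Lemma~\ref{lem:diss} gives the claim. In the remaining cases, exactly one constraint $h_i$ is at most $\eps/2$, and no other can vanish.

Second, suppose that initially $w_i\geq-\eps/2$. By \eqref{eq:normal}, $w_i\geq-\eps$ throughout, and again (M3) never applies.

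Third, suppose that initially $w_i<-\eps/2$. All the curves agree with the unconstrained solution until its first contact time $t_1$. If there is no contact before the final time, the set is a point. Otherwise $w_i^-(t_1)<0$, and $\dot q^+(t_1)$ is determined by $w_i^+(t_1)$. The permitted values of $w_i^+(t_1)$ form a point if (M3) applies, and the interval $[0,-w_i^-(t_1)]$ if it does not. By \eqref{eq:normal}, the function $q\mapsto w_i^+(t_1)$ is the uniform limit of $q\mapsto h_i(q(t_1+u))/u$ as $u\downarrow0$, so it is continuous. As in the second case, its fiber over a permitted value is the set of all dissipative curves from the state after the impact. The claim follows from Lemma~\ref{lem:diss} and (C1).

If $A$ is a ball, then starting from $\{q_0\}\times A$ means that $q(a)=q_0$ and $\dot q^+(a)\in A$. For a short time after $a$, (M3) does not apply to such a curve. Indeed, either no constraint vanishes at $q_0$, or at least two do, or exactly one does and $w_i^+(a)\geq0$.

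Thus, for either kind of $A$, the $\eps$-motions on a short initial interval form an acyclic set. For $t>a$ and $u\leq\tau$, restriction from $[a,t+u]$ to $[a,t]$ has as its fiber over $q$ the $\eps$-motions from $(q(t),\dot q^-(t))$. The claim and finitely many applications of (C1) finish the proof.
\end{proof}

\subsection{The Index of an Impact System}
Let $f$ and the $c_i$ be independent of $t$, and fix a speed bound $\rho$. The motions on $[-1,0]$ with speed at most $\rho$ form a compact space. By \eqref{eq:energy} and Lemma~\ref{lem:closure}, the final speed $|\dot q^-(0)|$ is upper semicontinuous on it. The \emph{history space} $Y$ is the open subset on which $|\dot q^-(0)|<\rho$. A motion $q$ on $[-1,T]$ defines a path $t\mapsto q(t+\cdot)|_{[-1,0]}$ of duration $T$. By Lemma~\ref{lem:closure}, those paths that lie in $Y$ form a solution system.

\begin{thm}\label{thm:mech}
This system is regular. Hence its isolated invariant sets have a Conley index with the Wa\.zewski property and connection matrices.

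Moreover, let $f$ and the $c_i$ depend continuously on $\lambda\in[0,1]$, with local Lipschitz constants for $f$ independent of $\lambda$, and let $Y_\lambda$ be the history spaces. If $S=\bigcup S_\lambda\times\{\lambda\}$ is an isolated invariant set in $\bigcup Y_\lambda\times\{\lambda\}$, then $CH^*(S_0)\cong CH^*(S_1)$.
\end{thm}
\begin{proof}
Near a point of $Y$, the final speed is bounded away from $\rho$. By \eqref{eq:energy}, a short funnel of a nearby history is the set of all motions from its final state. It is acyclic by Theorem~\ref{thm:aronszajn}, and Theorems~\ref{thm:main} and~\ref{thm:cm} apply.

For continuation, we let the parameter drift. For $\kappa\in[0,1]$, consider the pairs $(q,\lambda)$ in which $\lambda(t)\in[0,1]$ is $\kappa$-Lipschitz and $q$ is a motion for the resulting time-dependent data. As above, their histories form a space $Y^\kappa$ with a solution system $\cS_\kappa$, and $Y^0=\bigcup Y_\lambda\times\{\lambda\}$. Choose a compact neighborhood $K$ of $S$ in $Y^1$ with $\Inv(K\cap Y^0)=S$. The compact sets $\Inv(K\cap Y^\kappa,\cS_\kappa)$ decrease to $S$ as $\kappa\to0$, so $K\cap Y^\kappa$ is isolating for some $\kappa>0$. Let $(N,L)$ be an index pair in it.

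Consider the subsystem of $\cS_\kappa$ on $Y^\kappa$ in which $\lambda(t)=\max\{0,\lambda(0)-\kappa t\}$ for $t\geq0$. It is regular by Theorem~\ref{thm:aronszajn}, and its solutions lie in the closed forward invariant set $Y_0=\{\lambda\equiv0\}$ after time $1+1/\kappa$. Lemma~\ref{lem:vanish} applies to its exit pair $(N,L\cup(N\cap Y_0))$. Therefore
\[
H^*(N,L)\cong H^*(N\cap Y_0,L\cap Y_0)=CH^*(S_0).
\]
Steering $\lambda$ to $1$ instead gives $H^*(N,L)\cong CH^*(S_1)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Grazing Bifurcation: Why Pauses Are Needed}\label{sec:graze}
Let $D\subseteq K\subseteq X$ be the closed discs in $\R^2$ about the origin with radii $1$, $5$, and $10$, and let $C=X\setminus\Int D$. For $\lambda\in[0,\pi]$, the flow has constant velocity $u_\lambda=(\cos\lambda,\sin\lambda)$, and every point of $D$ is reset to $(-2,0)$.

Without pauses, $K$ is isolating for every $\lambda$. For $\lambda<\pi/6$, its invariant set is an attracting periodic orbit near which the suspension is a continuous semiflow, so its classical index is $H^*(S^1)$. For $\lambda>\pi/6$, the invariant set is empty. Hence no index for the unpaused systems can agree with the classical one and also be invariant under continuation, even when only the flow varies.

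By Proposition~\ref{prop:hsing}(ii), the singular set is
\[
Z_\lambda=\{x\mid|x|\in\{1,10\},\ \langle x,u_\lambda\rangle\geq0\}.
\]
The set $K$ is $Z_\lambda$-isolating for all $\lambda$, with index pair $(\hK,L_\lambda)$, where $L_\lambda=\{|x|=5,\ \langle x,u_\lambda\rangle\geq0\}$. Since $\hK\simeq S^1$ and $L_\lambda$ is an arc, the index is $\F$ in degree one and zero otherwise, for every $\lambda$. For $\lambda>\pi/6$, the invariant set is the inner half circle. At $\lambda=\pi/6$, there is a loop through one of its endpoints. For $\lambda<\pi/6$, the half circle and the periodic orbit are Morse sets, and the connection matrix must cancel the class of the orbit in degree zero. In the paused system, the grazing bifurcation is a homoclinic bifurcation.

\subsection{Broken Thermostat: A Cycle of Two Saddles}
The cautionary example of \cite[Section~5.6]{RK} has $X=[0,100]\times\{0,1\}$, flow $\dot z=60+30q-z$, guard $D=\{(70,0),(80,1)\}$, and reset $(z,q)\mapsto(z,1-q)$. Regard it as a hybrid inclusion with $C=X$. By Proposition~\ref{prop:hsing}(ii), $\Sing(\cH)=D$.

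In the suspension, each guard point has one incoming and two outgoing branches. A small neighborhood of it, with the two outgoing ends as exit set, has $H^1=\F$. Without pauses this violates the Wa\.zewski property. With pauses it is the index of a saddle.

The suspension $S$ of $[70,80]\times\{0,1\}$ contains both guard points and is isolated in the paused system. An index pair is $(\Sigma X,L)$ with $L=([0,69]\times\{0\})\cup([81,100]\times\{1\})$. Thus $CH^1(S)=\F^2$, and the other groups vanish. The value obtained heuristically in \cite{RK} is therefore a Conley index and does not depend on the pair. The sinks $(60,0)$ and $(90,1)$ form a Morse representation together with $S$. Since $\Sigma X\simeq S^1$, the connection matrix $\F^2\to\F^2$ has rank one.

\subsection{Damped Impact Systems: Morse Theory with Contacts}
In Section~\ref{sec:mech}, let $f=-\nabla V-\nu v$ with $V$ smooth and $\nu>0$, and let the restitution coefficients be arbitrary. The energy $E=\frac12|\dot q|^2+V$ is nonincreasing along motions, and it is constant on an interval only at an equilibrium, possibly one in contact with the constraints. Suppose that no equilibrium has $V=a$ or $V=b$, where $a<b$, and take $\rho^2>2(b-\min_{Q_+}V)$. Let $S$ be the set of histories of the full motions with energy in $[a,b]$. We show that
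\[
CH^*(S)\cong H^*\bigl(Q_+\cap\{V\leq b\},\ Q_+\cap\{V\leq a\}\bigr).
\]

The mean energy of a history is continuous by Lemma~\ref{lem:closure}. For $e\leq b$, its sublevel set $N_e\subseteq Y$ is compact and forward invariant. A full solution in $\cl(N_b\setminus N_a)$ that touches the level $a$ or $b$ would rest at that level on a half-line. So $(N_b,N_a)$ is an index pair for $S$.

Let $N'_e\subseteq N_e$ be the closed forward invariant set of histories with $E\leq e$ throughout. Solutions from $N_e$ enter it by time one, so $H^*(N_e,N'_e)=0$ by Lemma~\ref{lem:vanish}. The map $N'_e\to Q_+\cap\{V\leq e\}$, $q\mapsto q(-1)$, has acyclic fibers by Theorem~\ref{thm:aronszajn} with $A$ a ball. The formula follows from (C1) and the five lemma.

For example, the rest state of a damped bouncing ball has the index of an attracting fixed point. In the unit-time suspension it has the index of a circle, as in \cite{RK}.

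\section{Conclusion}\label{sec:concl}

The obstruction to Conley index theory for a well-posed hybrid system is local: it is the failure of short funnels to be acyclic. Treating the points where this happens as equilibria restores the index, and no smaller closed set does so. For frictionless impact systems, the obstruction disappears in the space of histories. For computation, these results suggest marking as recurrent the grid cells that meet the singular set.

Several questions remain. The index constructed here is cohomological, and we have not proved Lefschetz-type theorems for fixed points or periodic orbits. The impact law of Section~\ref{sec:mech} admits every outcome at a multiple contact that does not increase the energy. We do not know which smaller laws are regular, or whether regularity persists with Coulomb friction.

\end{document}
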